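\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The free hyperspherical law from a $2\times 2$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banica, Collins and Zinn-Justin describing the spectral measure of the generators $u_{ij}$ of the Wang algebra $A_o(n)$. The invariance of the Haar state, tested on one non-unitary representation, reduces the problem to finding the eigenvalues of a $2\times 2$ matrix. The density, the moments and the support follow. No Weingarten calculus, $SU^q_2$ or $q$-hypergeometric series are needed.
\end{abstract}

\maketitle

\section*{Introduction}

Every compact quantum group in the sense of Woronowicz \cite{wor} carries a Haar state, so its coordinates are random variables. For Wang's free orthogonal quantum group \cite{wan}, the coordinates are the entries $u_{ij}$ of the universal $n\times n$ orthogonal matrix. They generate the algebra $A_o(n)$, and their common distribution is known as the free hyperspherical law.

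Banica and Collins \cite{bco} expressed the moments of this law through a Weingarten formula, and solved the cases $n=2$ and $n\to\infty$. The law at fixed $n>2$ was found by Banica, Collins and Zinn-Justin \cite{bcz}. Let $q\in(-1,0)$ be the solution of $q+q^{-1}=-n$. Their theorem says that $w=\sqrt{n+2}\,u_{ij}$ is distributed as $z+z^{-1}$, where $z$ is a point of the unit circle having the following density:
\[F(z)=\sum_{r\in\mathbb Z}(-1)^r\frac{q^{r-1}(1+q)^2}{(1+q^{r+1})(1+q^{r-1})}\,z^{2r}\]

The proof in \cite{bcz} first moves the problem to $SU^q_2$, by comparing two Weingarten formulae, and then to a family of tridiagonal operators. These are diagonalized by Al-Salam--Chihara polynomials, and the answer is extracted from an ${}_8W_7$ formula for the Poisson kernel, followed by a residue computation. The later accounts \cite{ba1}, \cite{ba2} take the same route, and we are not aware of another one. The law is related in \cite{bbc} to quantum permutations, and its orthogonal polynomials are studied in \cite{dfw}.

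In this paper we compute the law inside $A_o(n)$. With $a^2=q$, we show that any polynomial $\phi$ satisfies:
\[n\int\phi(w)=\int Tr\,\phi\begin{pmatrix}aw&a\sqrt{n+2}\\ a^{-1}\sqrt{n+2}&a^{-1}w\end{pmatrix}+(n-2)\phi(0)\]
When $\phi$ is a Chebyshev polynomial, the trace on the right is a multiple of $\phi(w)$. The identity is then a linear equation in one unknown, whose solution gives a Fourier coefficient of $F$. The only results that we quote are three foundational facts on compact quantum groups, listed in Theorem \ref{thm-haar}.

Two of the ingredients are borrowed. The representation that we use is the Kauffman bracket crossing \cite{kau}, that is, the $R$-matrix of the quantum group of a bilinear form \cite{dvl}. The fact that Chebyshev polynomials simplify computations with this crossing is familiar in skein theory, see \cite{fge}, \cite{le}. What appears to be new is their use for integrating over $A_o(n)$.

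Section 1 contains the background, and sections 2--3 contain the proof of the main theorem. In section 4 we deduce the other statements about this law made in \cite{bcz}. Sections 5--6 consist of some remarks, and of a check on the first moments.

\section{Quantum groups}

We will need representations which do not preserve the involution, so we start with the algebraic version of Wang's construction. Throughout, $n\geq 2$ is an integer, algebras are complex and unital, and a square matrix $v$ over an algebra is called orthogonal if $vv^t=v^tv=1$. No self-adjointness is included in this condition.

\begin{definition}
$\mathcal A$ is the universal algebra generated by the entries of an $n\times n$ orthogonal matrix $u$. It is a Hopf $*$-algebra, with:
\[u_{ij}^*=u_{ij},\qquad \Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad\varepsilon(u_{ij})=\delta_{ij},\qquad S(u_{ij})=u_{ji}\]
Its enveloping $C^*$-algebra is denoted $A_o(n)$.
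\end{definition}

The following facts are special cases of the general theory.

\begin{theorem}
\label{thm-haar}
The algebra $A_o(n)$ has the following properties:
\begin{enumerate}
\item The canonical map $\mathcal A\to A_o(n)$ is injective.
\item There is a unique state $\int$ such that $(\int\otimes\,id)\Delta(x)=(\int x)1=(id\otimes\int)\Delta(x)$ for all $x$, called the Haar state.
\item We have $\int xy=\int yx$ for all $x,y$.
\end{enumerate}
\end{theorem}

Here (1) holds for any Hopf $*$-algebra generated by the coefficients of a unitary corepresentation \cite[Proposition 2.4, Theorem 4.4]{dko}, and (2) is \cite[Theorem 4.2]{wor}. Property (3) holds whenever $S^2=id$, see \cite[Section 5]{wor} or \cite[Propositions 3.4, 3.5]{dko}.

Invariance will be used in the following form.

\begin{proposition}
\label{prop-inv}
Let $v$ be an $n\times n$ orthogonal matrix over an algebra $B$. Fix $i,j$, and let $L=\sum_ku_{ik}\otimes v_{kj}\in\mathcal A\otimes B$. Then for any polynomial $\phi$ we have:
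\[\left(\int\otimes\,id\right)\phi(L)=\left(\int\phi(u_{ij})\right)1_B\]
\end{proposition}

\begin{proof}
Let $\pi:\mathcal A\to B$ be the morphism given by $u\to v$. The morphism $(id\otimes\pi)\Delta$ maps $u_{ij}$ to $L$, so it maps $\phi(u_{ij})$ to $\phi(L)$. By Theorem \ref{thm-haar} (1,2), the identity $(\int\otimes\,id)\Delta(x)=(\int x)1$ holds in $\mathcal A$. We take $x=\phi(u_{ij})$, and apply $\pi$.
\end{proof}

For instance, the choice $B=\mathbb C$ and $v=-1$ shows that the odd moments of $u_{ij}$ vanish.

\section{Matrix formulation}

We assume from now on that $n>2$, except where $n=2$ is explicitly allowed. Let $q\in(-1,0)$ be given by $q+q^{-1}=-n$, and choose $a\in\mathbb C$ with $a^2=q$, so that:
\[a^2+a^{-2}=-n\]

In this section we apply Proposition \ref{prop-inv} to one particular matrix over $B=M_n(\mathbb C)$. The standard matrix units of $B$ are denoted $e_{ij}$.

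\begin{proposition}
\label{prop-v}
The matrix $v$ with entries $v_{ij}=ae_{ij}+a^{-1}e_{ji}$ is orthogonal.
\end{proposition}

\begin{proof}
We have:
\begin{align*}
\sum_kv_{ik}v_{jk}
&=\sum_k\left(a^2e_{ik}e_{jk}+e_{ik}e_{kj}+a^{-2}e_{ki}e_{kj}+e_{ki}e_{jk}\right)\\
&=(a^2+n+a^{-2})e_{ij}+\delta_{ij}1\\
&=\delta_{ij}1
\end{align*}
Thus $vv^t=1$. Replacing $a$ by $a^{-1}$ turns $v$ into $v^t$, so $v^tv=1$ as well.
\end{proof}

The corresponding element $L$ is a matrix of size $n$, but it factors through size $2$. This gives the identity announced in the introduction.

\begin{proposition}
\label{prop-key}
With $w=\sqrt{n+2}\,u_{ij}$, any polynomial $\phi$ satisfies
\[n\int\phi(w)=\int Tr\,\phi(K(w))+(n-2)\phi(0)\]
where $Tr$ is the sum of the diagonal entries, and:
\[K(x)=\begin{pmatrix}ax&a\sqrt{n+2}\\ a^{-1}\sqrt{n+2}&a^{-1}x\end{pmatrix}\]
\end{proposition}

\begin{proof}
Let $\eta$ be the column vector with entries $u_{i1},\ldots,u_{in}$, and let $\xi$ be the $j$-th standard basis vector of $\mathbb C^n$. We have:
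\[\eta^t\eta=\xi^t\xi=1,\qquad\xi^t\eta=\eta^t\xi=u_{ij}\]
With $v$ as in Proposition \ref{prop-v}, the element $L\in\mathcal A\otimes M_n(\mathbb C)=M_n(\mathcal A)$ is:
\[L=\sum_ku_{ik}\otimes(ae_{kj}+a^{-1}e_{jk})=a\,\eta\xi^t+a^{-1}\xi\eta^t\]
Thus $L=XY$, where $X$ is $n\times 2$ and $Y$ is $2\times n$, as follows:
\[X=\begin{pmatrix}\eta&\xi\end{pmatrix},\qquad Y=\begin{pmatrix}a\,\xi^t\\ a^{-1}\eta^t\end{pmatrix},\qquad YX=\begin{pmatrix}au_{ij}&a\\ a^{-1}&a^{-1}u_{ij}\end{pmatrix}\]
Since $\int$ is a trace, we have $\int Tr(PQ)=\int Tr(QP)$ for rectangular matrices $P,Q$ over $\mathcal A$. We use this with $P=X$ and $Q=(YX)^{m-1}Y$, where $m\geq1$. Together with Proposition \ref{prop-inv}, it gives:
\[n\int u_{ij}^m=\int Tr\,(XY)^m=\int Tr\,(YX)^m\]
Since $K(w)=\sqrt{n+2}\,YX$, this is the statement for $\phi(x)=x^m$. For $\phi=1$ the statement reads $n=2+(n-2)$, and the general case follows by linearity.
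\end{proof}

\section{Chebyshev polynomials}

We now solve the equation in Proposition \ref{prop-key}. Let $\mathbb T$ be the unit circle, and let $T_m$, with $m\geq0$, be the basis of $\mathbb C[x]$ formed by the Chebyshev polynomials:
\[T_m(z+z^{-1})=z^m+z^{-m}\]
We use the terminology of \cite{bcz} for the answer.

\begin{definition}
A function $F$ on $\mathbb T$ with $F(z)=F(z^{-1})$ is the circular density of a self-adjoint variable $w$ if, for every continuous $\phi:\mathbb R\to\mathbb C$, we have:
\[\int\phi(w)=\int_{\mathbb T}F(z)\phi(z+z^{-1})\frac{dz}{2\pi iz}\]
\end{definition}

\begin{theorem}
\label{thm-main}
For $n>2$, the variable $w=\sqrt{n+2}\,u_{ij}$ has circular density $F(z)=\sum_{r\in\mathbb Z}c_rz^{2r}$, where:
\[c_r=(-1)^r\frac{n-2}{n-q^r-q^{-r}}=(-1)^r\frac{q^{r-1}(1+q)^2}{(1+q^{r+1})(1+q^{r-1})}\]
This function is analytic in the annulus $|q|<|z|^2<|q|^{-1}$.
\end{theorem}

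\begin{proof}
The two expressions for $c_r$ agree, because of the following identities:
\[n-2=-q^{-1}(1+q)^2,\qquad n-q^r-q^{-r}=-q^{-r}(1+q^{r+1})(1+q^{r-1})\neq0\]
We have $c_0=1$ and $c_{-r}=c_r$. Also, since $1+q^s\geq1+q>0$ for all integers $s\geq0$:
\begin{equation}
\label{eq-bound}
|c_r|\leq|q|^{r-1}\qquad(r\geq1)
\end{equation}
Thus $F$ is analytic in the annulus, and $F(z)=F(z^{-1})$.

Let $x=z+z^{-1}$, with $z\in\mathbb C^*$. The matrix $K(x)$ has trace $(a+a^{-1})(z+z^{-1})$, and determinant $x^2-n-2=z^2+z^{-2}+a^2+a^{-2}$. Its eigenvalues are therefore:
\[az+\frac{1}{az},\qquad\frac{z}{a}+\frac{a}{z}\]
Applying $T_m$ to these two numbers and adding, we get an equality of polynomials in $x$:
\[Tr\,T_m(K(x))=(a^m+a^{-m})T_m(x)\]
We have $T_{2r}(0)=2(-1)^r$, so Proposition \ref{prop-key} with $\phi=T_{2r}$ reads:
\[n\int T_{2r}(w)=(q^r+q^{-r})\int T_{2r}(w)+2(-1)^r(n-2)\]
Hence $\int T_{2r}(w)=2c_r$. Also $\int T_{2r+1}(w)=0$, because the odd moments vanish.

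These are the same numbers as $\int_{\mathbb T}F(z)(z^m+z^{-m})\frac{dz}{2\pi iz}$, with $m=2r$ and $m=2r+1$. So the formula defining the circular density holds for all polynomials. It extends to continuous functions by the Weierstrass theorem, applied on a compact interval containing both $[-2,2]$ and the spectrum of $w$.
\end{proof}

\section{Some consequences}

The law is now known, and it remains to put it in the other forms given in \cite{bcz}. For this purpose we set $t_r=(1-q^r)/(1+q^r)$. Since $t_r=2/(1+q^r)-1$, we have:
\begin{equation}
\label{eq-t}
c_r=(-1)^r\,\frac{t_{r+1}-t_{r-1}}{2t_1}
\end{equation}

The next statement contains Theorems 4.2 and 5.1 of \cite{bcz}.

\begin{theorem}
\label{thm-G}
For $n>2$ we have $F(z)=\frac{1}{2}(G(z)+G(z^{-1}))$, where for $|z|^2<|q|^{-1}$
\begin{align*}
G(z)
&=1+2\sum_{r=1}^\infty c_rz^{2r}\\
&=\frac{1+q}{1-q}\left(1-z^2+2(1-z^4)\sum_{k=1}^\infty\frac{(-1)^kq^k}{1+q^kz^2}\right)\\
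&=(1-q^2)(1-z^4)\sum_{k=0}^\infty\frac{q^{2k}(1-q^{2k+1}z^2)}{(1+q^{2k}z^2)(1+q^{2k+1}z^2)(1+q^{2k+2}z^2)}
\end{align*}
the singularities of the last expression at $z^2=-1$ being removable.
\end{theorem}

\begin{proof}
We define $G$ by the first line, so that the formula for $F$ is clear. By analytic continuation, it is enough to prove the other two lines for $|z|<1$. Let $y=z^2$ and $g_k=q^k/(1+q^ky)$. We use \eqref{eq-t} and $t_0=0$, then we expand $t_{r+1}=1+2\sum_{k\geq1}(-1)^kq^{k(r+1)}$ and sum over $r$, all series being absolutely convergent:
\[G(z)=\frac{1-y^2}{t_1}\sum_{r=0}^\infty t_{r+1}(-y)^r=\frac{1-y^2}{t_1}\left(g_0+2\sum_{k=1}^\infty(-1)^kg_k\right)\]
This is the second line. The last bracket equals $\sum_{k\geq0}(g_{2k}-2g_{2k+1}+g_{2k+2})$, and the third line follows from the following identity, taken at $s=q^{2k}y$:
\[\frac{1}{1+s}-\frac{2q}{1+qs}+\frac{q^2}{1+q^2s}=\frac{(1-q)^2(1-qs)}{(1+s)(1+qs)(1+q^2s)}\qedhere\]
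\end{proof}

The moment formula, which is Theorem 5.2 of \cite{bcz}, comes from a summation by parts.

\begin{theorem}
\label{thm-moments}
For $n>2$ the odd moments of $w$ vanish, and we have:
\[\int w^{2k}=\frac{q+1}{q-1}\cdot\frac{1}{k+1}\sum_{r=-k-1}^{k+1}(-1)^r\binom{2k+2}{k+1+r}\frac{r}{1+q^r}\]
\end{theorem}

\begin{proof}
The odd moments were treated in section 1. The moment of order $2k$ is the constant term of $F(z)(z+z^{-1})^{2k}$, so by \eqref{eq-t}, with sums over $r\in\mathbb Z$:
\begin{align*}
\int w^{2k}
&=\frac{1}{2t_1}\sum_r(-1)^r\binom{2k}{k+r}(t_{r+1}-t_{r-1})\\
&=-\frac{1}{2t_1}\sum_r(-1)^r\left[\binom{2k}{k+r-1}-\binom{2k}{k+r+1}\right]t_r\\
&=-\frac{1}{t_1}\cdot\frac{1}{k+1}\sum_r(-1)^r\binom{2k+2}{k+1+r}\,r\left(\frac{1}{1+q^r}-\frac{1}{2}\right)
\end{align*}
The binomial identity in the last step is obtained by applying $z\frac{d}{dz}$ to $(z+z^{-1})^{2k+2}$, and taking the coefficient of $z^{2r}$. The terms coming from $-1/2$ cancel under $r\to-r$, and the result follows.
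\end{proof}

The last theorem of \cite{bcz} includes the case $n=2$, which is quoted there from \cite[Section 8]{bco}. We recover it as well. The recursion below is the one found in \cite{bco}, but we obtain it from Proposition \ref{prop-inv} rather than from the Weingarten formula.

\begin{proposition}
\label{prop-two}
For $n=2$, the variable $u_{ij}$ has density $|x|$ on $[-1,1]$.
\end{proposition}

\begin{proof}
Let $x=u_{ij}$, let $y$ be the other entry in the same row, and set $\mu_k=\int x^{2k}$. Since $x^2+y^2=1$, the element $x^2$ commutes with $y$.

For each sign $\epsilon=\pm1$, choose scalar matrices satisfying $\sigma^2=\tau^2=1$ and $\tau\sigma=\epsilon\sigma\tau$. If $c,s$ are real numbers with $c^2+s^2=1$, then the following matrix is orthogonal:
\[v=\begin{pmatrix}c\sigma&-\epsilon s\tau\\ s\tau&c\sigma\end{pmatrix}\]
We apply Proposition \ref{prop-inv} to $v$, with both its rows and its columns exchanged if $j=2$. By homogeneity we get, for all real $c,s$:
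\[\left(\int\otimes\,id\right)(c\,x\otimes\sigma+s\,y\otimes\tau)^{2k}=(c^2+s^2)^k\mu_k\,1\]
For $k\geq1$, the coefficients of $c^{2k-2}s^2$ give:
\[\sum_{p+l+r=2k-2}\epsilon^l\int x^pyx^lyx^r=k\mu_k\]
Averaging over $\epsilon$ leaves the terms with $l$ even. There are $1+3+\ldots+(2k-1)=k^2$ of them, each equal to $\int x^{2k-2}y^2=\mu_{k-1}-\mu_k$. Thus $(k+1)\mu_k=k\mu_{k-1}$, so $\mu_k=1/(k+1)$. The odd moments being zero, we have the moments of the law in the statement.
\end{proof}

We can now prove Theorem 5.3 of \cite{bcz}. The above proposition shows that, at $n=2$, the analyticity stated there has to be understood away from the origin.

\begin{theorem}
For $n\geq2$, the following hold:
\begin{enumerate}
\item The law of $u_{ij}$ has support $[-2/\sqrt{n+2},2/\sqrt{n+2}]$.
\item This law has no atoms.
\item Its density is analytic in the interior of the support, except at $0$ when $n=2$.
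\item As $n\to\infty$, the density of $\sqrt{n+2}\,u_{ij}$ converges uniformly to the semicircle density, with error $O(1/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $n=2$ is covered by Proposition \ref{prop-two}. For $n>2$, Theorem \ref{thm-main} shows that $w$ has a density $\rho$, vanishing outside $(-2,2)$, and given for $0<\theta<\pi$ by:
\[\rho(2\cos\theta)=\frac{F(e^{i\theta})}{2\pi\sin\theta}\]
This proves (2) and (3). Being analytic and not identically zero, $\rho$ has only isolated zeros in $(-2,2)$, and this proves (1).

The second line in Theorem \ref{thm-G} gives $F(1)=G(1)=0$. Therefore:
\[F(e^{i\theta})=2\sum_{r=1}^\infty c_r(\cos2r\theta-1)=-4\sum_{r=1}^\infty c_r\sin^2r\theta\]
Now $c_1=-1/2+1/n$, and the semicircle density at $2\cos\theta$ is $\sin\theta/\pi$. By using $\sin^2r\theta\leq r\sin\theta$ and \eqref{eq-bound}, we get:
\[\left|\rho(2\cos\theta)-\frac{\sin\theta}{\pi}\right|\leq\frac{2}{\pi}\left(\frac{1}{n}+\sum_{r=2}^\infty r|q|^{r-1}\right)\]
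Since $|q|^{-1}=n-|q|>n-1$, the right term is $O(1/n)$, and this proves (4).
\end{proof}

\section{Concluding remarks}

The proof has a diagrammatic reading, which explains the choice of $v$. Integrating a product of $m$ coordinates gives an invariant tensor with $m$ legs, and multiplying by $v$ amounts to passing a string over a leg. A closed string passing over all the legs can be slid off, and contributes a factor $n$. This is the left side of Proposition \ref{prop-key}. The right side is what one gets by resolving the crossings instead.

The normalization of $w$ also has a simple meaning here. The characteristic polynomial of $K(x)$ has discriminant $(n+2)(4-x^2)$, so the endpoints of the support are exactly the points where the two eigenvalues meet.

Finally, $a$ is purely imaginary, so the entries $v_{ij}$ are not self-adjoint. The representation that they define is available only on the dense subalgebra $\mathcal A$, which is why Theorem \ref{thm-haar} (1) is needed.

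\section{Appendix: computations}

As a check, we compute the first even moments $M_k=\int w^k$. We have $q^2+q^{-2}=n^2-2$ and $q^3+q^{-3}=3n-n^3$, so Theorem \ref{thm-main} gives:
\[c_1=-\frac{n-2}{2n},\qquad c_2=-\frac{1}{n+1},\qquad c_3=-\frac{n-2}{n(n^2-2)}\]
It follows that:
\begin{align*}
M_2&=2+2c_1=\frac{n+2}{n}\\
M_4&=6+8c_1+2c_2=\frac{2(n+2)^2}{n(n+1)}\\
M_6&=20+30c_1+12c_2+2c_3=\frac{(n+2)^3(5n-7)}{n(n+1)(n^2-2)}
\end{align*}
These are the values obtained in \cite[Section 7]{bcz} by inverting the Gram matrices.

\end{document}
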